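\documentclass[aps,pra,twocolumn,groupedaddress]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\Hcyl}{H_{\mathrm{cyl}}}

\begin{document}

\title{Synthetic cylinders of any circumference and dimension\\ within a single atomic spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection $m$ of a large spin $J$ and its remainder modulo 3 can serve as the coordinates of a synthetic cylinder. That cylinder has only three sites around its axis, and its two motions are coupled by terms that decay as a power of $J$. We remove both limitations by pulsing the first- and second-order spin couplings periodically. For any circumference $L$, we construct a sequence under which $m$ and $m \bmod L$ evolve independently, on a space of at least $J/L$ states, with an error smaller than any power of $1/J$. Up to an arbitrarily small power, the axial frequency scales with $J$ as in the static scheme, and this scaling is optimal. The ring can be replaced by a torus of any dimension. We also show that static couplings cannot extend the encoding beyond $L=3$, and give a slower sequence, valid for every $J$, that produces any hopping lattice on the Zeeman levels.
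\end{abstract}

\maketitle

The internal levels of an atom can play the role of lattice sites, and light-induced transitions between them then mimic motion along an extra dimension \cite{Boada12,Celi14}. This idea gives simple access to magnetic fields and to unusual boundary conditions. Closing the extra dimension into a ring is difficult, because two-photon transitions change the spin projection $m$ by at most two units. Longer rings can be folded onto the Zeeman ladder if the transitions are addressed separately \cite{Boada15}, but synthetic Hall cylinders and tori have been built from three or four internal states \cite{Han19,Li22,Chien26}.

Fabre \emph{et al.} found that a large spin $J$ can hold a ring and a second dimension at once \cite{Fabre22}. They combined the couplings $J_+$ and $J_-^2$ so that $m$ and $m \bmod 3$ move almost independently. Their scheme underlies the observation of Laughlin's pump \cite{FabrePump} and of a four-dimensional quantum Hall system \cite{Bouhiron24} in dysprosium. It provides two dimensions and a circumference of three, and it rests on a harmonic approximation. To our knowledge it has not been extended beyond these limits, although larger synthetic dimensions have been identified as a prerequisite for strongly correlated states \cite{Bouhiron24}.

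Periodic driving offers a way forward. Rotations and a quadratic coupling control a spin completely \cite{Giorda03,Merkel08,Chan26}, but this fact alone does not say how fast a given dynamics can run when $J$ is large. Cubic spin couplings have been obtained by driving \cite{Zhang24}. For an oscillator, driving creates rings of islands in phase space \cite{Guo13}, and general Hamiltonians can be assembled from their Fourier components \cite{GuoPeano24,XuGuo25}. We borrow both ideas. We also use a device from multiple-quantum NMR, where a weak pulse is placed between a nonlinear evolution and its reverse \cite{Warren80}.

In this article, we encode a cylinder of any circumference $L$, and its analogs in any dimension, using couplings of the same ranks and strength as in Ref.~\cite{Fabre22}. The coordinates remain $m$ and $m\bmod L$. Their cross-talk is smaller than any power of $1/J$, for a number of states proportional to $J$, and the axial motion is nearly as fast as such couplings allow. The construction follows from an exact identity that expresses any function of a spin component, up to the same function of another component, through elementary pulses. We then treat spins of moderate size and the coupling to real space. All results are analytical.

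\section{Basic description of the protocol}

We set $\hbar=1$, take $J$ integer for simplicity, and write $J_u=\mathbf J\cdot\mathbf u$ for a unit vector $\mathbf u$.

\subsection{Limits of static couplings}\label{sec_static}

A static scheme of the type considered in Ref.~\cite{Fabre22} has the form
\begin{equation}
H(\chi)=H_0+\E^{-\I\chi}A+\E^{\I\chi}A^\dagger. \label{eq_static}
\end{equation}
Here $H_0$ conserves $m\bmod L$, the hopping operator $A$ shifts it by a fixed amount coprime to $L$, and $L\chi$ is the flux through the ring. We allow arbitrary matrix elements with $|\Delta m|\le2$.

For $L\ge4$, the operator $H_0$ is diagonal and only one value $\Delta m=\Delta\neq0$ can appear in $A$. Therefore
\begin{equation}
H(\chi)=\E^{-\I\chi J_z/\Delta}H(0)\,\E^{\I\chi J_z/\Delta}.
\end{equation}
The spectrum does not depend on the flux. Moreover, the axial velocity $\I[H,J_z]$ equals $\Delta$ times the ring velocity $\partial_\chi H$, so there is no second dimension.

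For $L=3$ a second dimension exists, but the separation is not exact. The choice of Ref.~\cite{Fabre22} is
\begin{equation}
A=-U\left[\frac{J_+}{J}+\frac{J_-^2}{J(2J-1)}\right],
\end{equation}
and it gives an axial frequency $2\sqrt6\,U/J$. In the effective model of that work, $A$ acts as a Hermitian operator on the low-lying states $\ket n$ defined by $J_x=J-n$. In fact, for fixed $n\geq1$,
\begin{equation}
\left|\bra{n+1}\frac{A-A^\dagger}{2\I}\ket n\right|
=\frac{2nU\,|\bra{n+1}J_y\ket n|}{J(2J-1)}\propto \frac{U}{J^{3/2}}.
\end{equation}
The neglected coupling is thus of order $J^{-1/2}$ relative to the level spacing. Appendix~\ref{app_static} shows that no choice of matrix elements makes the separation exact on a connected Zeeman ladder with $J\ge2$.

\subsection{Twisted pulses}

We therefore let the couplings depend on time,
\begin{equation}
H_{\mathrm c}=\mathbf b\cdot\mathbf J+g\,J_u^2,\qquad |\mathbf b|\le \frac UJ,\quad |g|\le\frac U{J^2}. \label{eq_control}
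\end{equation}
Each term has norm at most $U$. The second one produces one-axis twisting \cite{Kitagawa93}.

Our elementary step is a twist about $\mathbf u$, a rotation about an axis $\mathbf e\perp\mathbf u$, and the opposite twist. We call it a twisted pulse. It is generated exactly by
\begin{equation}
B_\theta(\mathbf u,\mathbf e)=\E^{\I\theta J_u^2/2}J_e\,\E^{-\I\theta J_u^2/2}.
\end{equation}
The twist gives each transition of $J_u$ its own phase. Let $\mathbf w=\mathbf u\times\mathbf e$, let $K_\pm=J_e\pm\I J_w$ be the ladder operators of $J_u$, and define $S_\theta(O)=\E^{\I\theta J_u/2}O\,\E^{\I\theta J_u/2}$. Comparing matrix elements in the eigenbasis of $J_u$ gives
\begin{align}
B_\theta(\mathbf u,\mathbf e)&=[S_\theta(K_+)+S_{-\theta}(K_-)]/2,\label{eq_B1}\\
B_\theta(\mathbf u,\mathbf w)&=[S_\theta(K_+)-S_{-\theta}(K_-)]/2\I.\label{eq_B2}
\end{align}

Now let the axis move along a great circle, with $\partial_\vartheta\mathbf u=\mathbf e$. In the same basis one finds
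\begin{equation}
\partial_\vartheta\,\E^{\I\theta J_u}=-\I[J_w,\E^{\I\theta J_u}]=2\I\sin\tfrac\theta2\;S_\theta(J_e).
\end{equation}
Its Hermitian and anti-Hermitian parts read
\begin{align}
\partial_\vartheta\cos(\theta J_u)&=-\sin\tfrac\theta2\,[B_\theta(\mathbf u,\mathbf w)-B_{-\theta}(\mathbf u,\mathbf w)],\nonumber\\
\partial_\vartheta\sin(\theta J_u)&=\sin\tfrac\theta2\,[B_\theta(\mathbf u,\mathbf e)+B_{-\theta}(\mathbf u,\mathbf e)].\label{eq_identity}
\end{align}
These identities hold for every $J$. After a Fourier expansion and an integration over $\vartheta$, they express any difference $f(J_u)-f(J_z)$ as a superposition of twisted pulses.

Two features make this efficient at large $J$. A smooth function of $J_u/J$ needs only angles $\theta\sim1/J$, so each twist lasts a time of order $J/U$. The corresponding operators $B_\theta/J$ also commute up to terms of order $1/J$, which allows long steps in a product formula. Section~\ref{sec_dynamics} makes both statements precise.

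\section{Emergence of a synthetic cylinder}

\subsection{Encoding of the two coordinates}

The simulated particle has a wave function $\psi(r,m)$, with $r\in\mathbb Z_L$ and $|m|\le J$. On the ring we use the shift $X\ket r=\ket{r+1}$ and the plane waves
\begin{equation}
\ket j=\frac1{\sqrt L}\sum_r\E^{-\I\phi_jr}\ket r,\qquad \phi_j=\frac{2\pi j}L,
\end{equation}
which satisfy $X\ket j=\E^{\I\phi_j}\ket j$. We aim at the separable Hamiltonian
\begin{equation}
\Hcyl=\sum_j\varepsilon_j\ket j\bra j\otimes 1+1\otimes\omega\,(J-J_x).\label{eq_Hcyl}
\end{equation}
The energies $\varepsilon_j$ are arbitrary. For instance, $\varepsilon_j=-2t\cos(\phi_j-\chi)$ describes the hopping $-t\,\E^{-\I\chi}X+\hc$ around the ring. The second term describes hopping along $m$ at fixed $r$, and has the exactly harmonic spectrum $n\omega$. In contrast to Ref.~\cite{Fabre22}, $t$ and $\omega$ are independent, and the ring hopping does not depend on $n$.

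We keep the states $\ket j\otimes\ket n$ with $0\le n\le J/L^2$. They span an invariant space $\mathcal C$ of dimension at least $J/L$. We map it into the spin by
\begin{equation}
W\,\ket j\otimes\ket n=\E^{-\I\phi_jJ_z}\ket n.
\end{equation}
The momentum $j$ is thus stored in a cap around the direction $\mathbf u_j=(\cos\phi_j,\sin\phi_j,0)$. This is the encoding of Ref.~\cite{Fabre22} with $L$ directions instead of three, and it parallels rotation-symmetric bosonic codes \cite{Grimsmo20}. Summing over $j$ gives
\begin{equation}
\bra mW\ket\psi=\sqrt L\;\psi(m\bmod L,\,m).\label{eq_helix}
\end{equation}
The spin wave function is the cylinder wave function sampled along a helix. A Stern--Gerlach measurement therefore reads both coordinates.

\subsection{Spin Hamiltonian}

Fix a smooth function $P$ with $0\le P\le1$, equal to 1 on $[0,1]$ and to 0 outside $[-1,3/2]$. We define
\begin{align}
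f_j(v)&=[\varepsilon_j+\omega J(1-v)]\,P\big(L^2(1-v)\big),\\
H_\star&=\sum_{j=0}^{L-1}\big[f_j(J_{u_j}/J)-f_j(J_z/J)\big].\label{eq_Hstar}
\end{align}
The subtracted terms are supported near the north pole, far from the encoded states. They put $H_\star$ in the form required by Eq.~\eqref{eq_identity}. The relevant energy scale is
\begin{equation}
\mathcal E=\max_j|\varepsilon_j|+|\omega|J/L^2,
\end{equation}
and $|f_j|\le3\mathcal E/2$.

On the state $\E^{-\I\phi_jJ_z}\ket n$, the term $f_j(J_{u_j}/J)$ acts exactly as the number $\varepsilon_j+n\omega$. The other $2L-1$ terms are supported on other caps, and Appendix~\ref{app_overlap} bounds their overlap with cap $j$ by $\xi=\E^{-J/(2L^2)}$. Summing over the $L$ components of a state, we obtain on $\mathcal C$
\begin{align}
\|W^\dagger W-1\|&\le L\xi,\label{eq_iso}\\
\|H_\star W-W\Hcyl\|&\le3L^{3/2}\mathcal E\,\xi.\label{eq_inter}
\end{align}
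No harmonic expansion is involved, so these bounds hold up to the highest level kept.

\subsection{Extension to more dimensions}

Let $L=L_1\cdots L_{D-1}$ with pairwise coprime factors. By the Chinese remainder theorem, the remainders $r_i=m\bmod L_i$ are independent coordinates on a torus. Choose integers $\sigma_i$ equal to 1 modulo $L_i$ and to 0 modulo the other factors. Then $X^{\sigma_i}$ increases $r_i$ alone, and
\begin{equation}
\varepsilon_j=-2\sum_it_i\cos(\sigma_i\phi_j-\chi_i)
\end{equation}
describes nearest-neighbor hopping on the torus, with an adjustable flux through each cycle. Together with $m$, the spin holds $D$ dimensions. For example, $L=12$ gives a $3\times4$ torus times a line.

\section{Driven dynamics}\label{sec_dynamics}

We now show that the couplings \eqref{eq_control} generate this dynamics.

\medskip\noindent\textbf{Main result.} \emph{Fix $0<\eta<1/2$ and $s>0$. There are constants $C$ and $J_0$, depending only on $\eta$ and $s$, with the following property. Let $J\ge J_0$, $3\le L\le J^{1/2-\eta}$, and}
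\begin{equation}
\mathcal E\le U L^{-12}J^{-\eta}.\label{eq_cond}
\end{equation}
\emph{Then a sequence of twisted pulses obeying Eq.~\eqref{eq_control}, of period $T\le CL^5J^{1+\eta}/U$, has a one-period propagator $\mathcal F$ such that}
\begin{equation}
\big\|\big(\mathcal F^MW-W\E^{-\I MT\Hcyl}\big)\psi\big\|\le J^{-s}\label{eq_main}
\end{equation}
\emph{for all normalized $\psi\in\mathcal C$ and all integers $0\le M\le J^s$. The map $W$ is isometric on $\mathcal C$ to within $J^{-s}$.}
\medskip

Below, $C$ denotes various constants independent of $J$, $L$, $\varepsilon_j$ and $\omega$. The symbol $O(J^{-\infty})$ denotes a term smaller than any power of $1/J$, uniformly in these parameters. We set $\delta=\eta/5$ and $\kappa=\lceil L^2J^\delta\rceil$.

\subsection{Pulse sequence}

We first expand $f_j(v)=\sum_lf_{jl}\E^{\I lv}$ on $[-\pi,\pi]$. As a function of $L^2(1-v)$, $f_j$ has a fixed support, and each of its derivatives is bounded by a constant times $\mathcal E$. Integration by parts gives, for every $a$,
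\begin{equation}
|f_{jl}|\le C_a\,\mathcal E L^{-2}(1+|l|/L^2)^{-a}.
\end{equation}
Hence $\sum_l|l f_{jl}|\le C\mathcal EL^2$, and dropping the terms with $|l|>\kappa$ changes $H_\star$ by $\mathcal E\,O(J^{-\infty})$.

For each $j$ and $1\le l\le\kappa$, we integrate Eq.~\eqref{eq_identity} with $\theta=l/J$ along the meridian
\begin{equation}
\mathbf u(\vartheta)=\cos\vartheta\,\hat{\mathbf z}+\sin\vartheta\,\mathbf u_j,\qquad0\le\vartheta\le\pi/2.
\end{equation}
We replace the integral by a Gauss--Legendre sum with $2\kappa$ nodes, which costs an error $O(\E^{-\kappa})$ (Appendix~\ref{app_estimates}). The result is a finite sum of twisted pulses,
\begin{equation}
H_\star=\sum_\nu c_\nu\frac{B_\nu}J+\mathcal E\,O(J^{-\infty}).\label{eq_sum}
\end{equation}
It involves $2L\kappa$ twisting axes and angles $|\theta|\le\kappa/J$. The real coefficients $c_\nu$ are linear in $\varepsilon_j$ and $\omega$. Since $J\sin(\theta/2)\le l/2$ and the quadrature weights are positive,
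\begin{equation}
\Lambda\equiv\sum_\nu|c_\nu|\le CL^3\mathcal E.\label{eq_Lambda}
\end{equation}

We take for $\mathcal F$ Suzuki's product formula of even order $p$ for the sum \eqref{eq_sum}, with time step $T$ \cite{Suzuki91}. It consists of $\Upsilon=2\times5^{p/2-1}$ passes through the list of pulses, forward or backward. Each pass applies the factors $\exp(-\I\alpha\,c_\nu TB_\nu/J)$ for some $|\alpha|\le1$. A negative $\alpha$ simply reverses the central rotation.

It remains to fit the pulses into one period. We group them by axis and order them by $\theta$, so that consecutive twists merge. For one axis, $\theta$ then covers a total distance $4\kappa/J$, which takes a time $2\kappa J/U$. All the twists together take half of the period if we choose
\begin{equation}
T=8\Upsilon L\kappa^2J/U.\label{eq_T}
\end{equation}
The rotations take at most $\Upsilon\Lambda T/U$. By Eqs.~\eqref{eq_cond} and \eqref{eq_Lambda}, this is less than $T/2$ for large $J$. The couplings are off for the remaining time.

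\subsection{Decoupling of the axial and cyclic motions}

The product $\Lambda T$ can be much larger than 1, so the usual high-frequency estimate does not apply. We use instead the theorem of Childs \emph{et al.} \cite{Childs21}. For Hermitian terms $h_\nu$, the formula of order $p$ differs from $\exp(-\I T\sum_\nu h_\nu)$ in norm by at most
\begin{equation}
C_p\,T^{p+1}\sum_{\nu_0,\dots,\nu_p}\big\|[h_{\nu_p},\dots[h_{\nu_1},h_{\nu_0}]\dots]\big\|.
\end{equation}
We prove in Appendix~\ref{app_estimates} that
\begin{equation}
\Big\|\Big[\frac{B_{\nu_p}}J,\dots\Big[\frac{B_{\nu_1}}J,\frac{B_{\nu_0}}J\Big]\dots\Big]\Big\|\le C_p\Big(\frac{\kappa^2}J\Big)^p.\label{eq_comm}
\end{equation}
The error of the product formula is thus at most $C(J/\kappa^2)\,\zeta^{p+1}$, where
\begin{equation}
\zeta=\frac{\Lambda T\kappa^2}J\le CL^4\kappa^4\frac{\mathcal E}U\le CJ^{-\delta}.
\end{equation}

Two other errors enter. The remainder in Eq.~\eqref{eq_sum} acts for a time $T$. Equation~\eqref{eq_inter} and Duhamel's formula bound $\E^{-\I TH_\star}W-W\E^{-\I T\Hcyl}$ on $\mathcal C$ by $3L^{3/2}T\mathcal E\xi$. Both errors are $O(J^{-\infty})$, because $T\mathcal E\le CJ$ and $\xi\le\exp(-J^{2\eta}/2)$. On $\mathcal C$ we therefore have
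\begin{equation}
\|\mathcal FW-W\E^{-\I T\Hcyl}\|\le CJ^{1-\delta(p+1)}+O(J^{-\infty}).
\end{equation}
We choose $p$ such that $\delta(p+1)\ge2s+2$, so that the right-hand side is below $J^{-2s}$ for large $J$. Since $\mathcal F$ is unitary and $\Hcyl$ preserves $\mathcal C$, the errors of successive periods add at most linearly. This proves Eq.~\eqref{eq_main}, and Eq.~\eqref{eq_iso} gives the statement on $W$.

\subsection{Speed limit}

Condition \eqref{eq_cond} allows axial frequencies up to
\begin{equation}
\omega\sim\frac{U}{L^{10}J^{1+\eta}}.
\end{equation}
We then have $\omega T\to0$, so the stroboscopic evolution resolves the oscillation. It also resolves the ring motion when $t$ is comparable to $\omega$.

The exponent of $J$ cannot be improved beyond $\eta=0$. Any control \eqref{eq_control} satisfies $\|[H_{\mathrm c},J_z]\|\le3U$. Take $j=0$ and an equal superposition of the two highest axial levels in $\mathcal C$, with its phase chosen to maximize $\langle J_z\rangle$. With $n_0=\lfloor J/L^2\rfloor$, this state has
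\begin{equation}
\langle J_z\rangle=\tfrac12\sqrt{n_0(2J-n_0+1)}\simeq\frac J{\sqrt2L},
\end{equation}
and this value oscillates at frequency $\omega$. If $\omega T\le1$, it has dropped to zero or below at a stroboscopic time smaller than $3/\omega$. Any protocol that reproduces this oscillation must therefore have $\omega=O(LU/J)$.

\section{Implementation with cold atoms}

\subsection{Lanthanide atoms and spins of moderate size}

Linearly polarized light near a narrow line of dysprosium produces one-axis twisting \cite{Chalopin18}, with a sign set by the detuning. The $\sigma_\pm$ Raman pair of Ref.~\cite{Bouhiron24} is also of this type, since its light shift is proportional to $J_+^2+J_-^2+2J_z^2=-4J_y^2+\mathrm{const}$. One twisting axis suffices in the laboratory, because the others are reached by rotations.

We have not evaluated $J_0$, and the exponent 12 in Eq.~\eqref{eq_cond} is crude. The main result thus gives no quantitative guarantee for dysprosium, where $J=8$. For such spins we give a slower sequence that is valid for every $J$.

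Let $H$ be any Hermitian matrix with zero diagonal in the basis $\ket m$. Take $4J+1$ equally spaced axes $\mathbf u_a$ on the equator, as in spin tomography \cite{Newton68}. Let $\mathcal P_a$ be the superoperator that keeps only the matrix elements changing $J_{u_a}$ by $\pm1$, and let $\Phi$ be the average of the $\mathcal P_a$. Appendix~\ref{app_inversion} diagonalizes $\Phi$ and shows that it is invertible on such matrices. Therefore
\begin{equation}
H=\frac1{4J+1}\sum_aY_a,\qquad Y_a=\mathcal P_a\Phi^{-1}H.
\end{equation}
In the eigenbasis of $J_{u_a}$, we write
\begin{equation}
\frac{\bra{\mu+1}Y_a\ket\mu}{\bra{\mu+1}K_+\ket\mu}=\sum_{l=0}^{2J-1}z_{al}\,\E^{\I\theta_l(\mu+1/2)},\quad\theta_l=\frac{\pi l}J,\label{eq_dft}
\end{equation}
which is a discrete Fourier transform. Then $Y_a=\sum_l[z_{al}S_{\theta_l}(K_+)+\hc]$. By Eqs.~\eqref{eq_B1} and \eqref{eq_B2}, each term is a single twisted pulse. Thus $H=\sum_\nu c_\nu B_\nu/J$ holds exactly, with $2J(4J+1)$ terms. Their total weight satisfies
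\begin{equation}
\Lambda\le(2J+1)^2\|H\|_2,\label{eq_Lambda2}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Merging the twists as above, the second-order formula fits in a period $T=8\pi(4J+1)J^2/U$ whenever $\Lambda\le U/2$. It agrees with $\E^{-\I TH}$ through order $T^2$, and both have third derivatives bounded by $\Lambda^3$. The error after a time $\tau=MT$ is therefore at most $\Lambda^3T^2\tau/3$, on the whole spin space. Scaling $H$ down at fixed $H\tau$ makes it arbitrarily small.

For $J=8$, sixteen of the levels can form a $4\times4$ cylinder or torus, or a four-dimensional hypercube, with arbitrary hopping phases. The existence of such sequences follows from controllability \cite{Giorda03,Merkel08,Chan26}. The useful feature of this one is that its pulse amplitudes are explicit and linear in $H$.

\subsection{Coupling to a spatial dimension:\\ a Hall cylinder of any circumference}

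Linearity allows the target Hamiltonian to depend on the position of the atom. Consider atoms in an optical lattice along $x$, with a spin-independent hopping Hamiltonian $H_x$ of norm at most $2t_x$. In the sequence of Sec.~\ref{sec_dynamics}, we choose
\begin{equation}
\varepsilon_j(x)=-2t\cos(\phi_j-2kx).
\end{equation}
The twists stay uniform. Each central rotation acquires a part proportional to $\cos(2kx+\mathrm{const})$, as produced by a standing wave of vector light shift. The effective Hamiltonian is
\begin{equation}
H_{\mathrm{Hall}}=H_x-t\big(\E^{-2\I kx}X+\hc\big)+\omega(J-J_x).
\end{equation}
This is a Harper--Hofstadter cylinder of circumference $L$, with a separate axial oscillator.

The hopping $H_x$ also acts during the pulses, and we now bound its effect. Let $\mathcal U(\tau)$ be the propagator of the pulses alone. By Duhamel's formula, the full propagator over one period differs from $\mathcal U(T)\E^{-\I TH_x}$ by at most
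\begin{equation}
T\max_\tau\|[H_x,\mathcal U(\tau)]\|\le T\int_0^T\|[H_x,H_{\mathrm c}]\|\,\mathrm d\tau.
\end{equation}
Only the $x$-dependent rotations contribute, and their total weight is at most $CL^3t$. The right-hand side is thus at most $CL^3t\,t_xT^2$. Splitting $H_x$ from the rest of $H_{\mathrm{Hall}}$ costs a further $4t\,t_xT^2$. Since the main result holds uniformly in $x$, the total error after a time $\tau=MT$ is at most
\begin{equation}
J^{-s}+CL^3t\,t_x\,T\tau.
\end{equation}
The second term is a power law, and it is small when the hopping is slow compared with the drive. The same argument applies to the finite-$J$ sequence, with $L^3t$ replaced by the weight of its $x$-dependent pulses.

\section{Conclusion}

We have shown that pulsed first- and second-order couplings turn a large spin into a cylinder of any circumference, or into a line times a torus of any dimension. The coordinates decouple to all orders in $1/J$, on a number of states proportional to $J$, at a speed that is optimal in $J$ up to an arbitrarily small power. Static hopping with $|\Delta m|\le2$ limits the same encoding to three sites.

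The price is a periodic drive and stroboscopic observation. Our bounds assume ideal pulses and leave out photon scattering and interactions. The best dependence of the speed on $L$ remains open, as does the design of short sequences for a given atom.

\appendix

\section{No exact static separation for $L=3$}\label{app_static}

Exact separation would give $A=X\otimes D$ with $D$ Hermitian, and hence $[A,A^\dagger]=0$. We show that this fails, by an argument in the spirit of Ref.~\cite{Faber84}.

Up to taking the adjoint, $A=A_1+A_2^\dagger$, where $A_1$ and $A_2$ raise $m$ by one and two units. Number the levels from 1 to $2J+1$. Let $x_i$ be the squared modulus of the element of $A_1$ from level $i$ to level $i+1$. We assume that the ladder is connected, so $x_i>0$ for $1\le i\le2J$, and we set $x_0=x_{2J+1}=0$.

The $\Delta m=3$ part of $[A,A^\dagger]=0$ reads $[A_1,A_2]=0$, which forces $A_2=cA_1^2$. The diagonal part, summed over the first $i$ levels, then gives
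\begin{equation}
x_i=|c|^2x_i\,(x_{i-1}+x_{i+1}).
\end{equation}
The cases $i=1$ and $i=3$ yield $|c|^2x_2=1=|c|^2(x_2+x_4)$. Thus $x_4=0$, a contradiction for $J\ge2$.

\section{Overlap between caps}\label{app_overlap}

Let $\Pi$ project on $J-J_u\le3J/(2L^2)$, and let $\Pi'$ project on $J-J_{u'}\le J/L^2$. Denote by $\gamma$ the angle between $\mathbf u$ and $\mathbf u'$. Inserting $\E^{-J_u}\E^{J_u}\E^{J_{u'}}\E^{-J_{u'}}$ between the projectors gives
\begin{equation}
\|\Pi\,\Pi'\|\le\E^{-2J+5J/(2L^2)}\,\|\E^{J_u}\E^{J_{u'}}\|.
\end{equation}
For spin $1/2$, the matrix $\E^{J_u}\E^{J_{u'}}$ has singular values $\E^{\pm\rho/2}$, with $\cosh\rho=\cosh^21+\sinh^21\cos\gamma$. Equivalently, $\sinh(\rho/2)=c\sinh1$ with $c=\cos(\gamma/2)$. For spin $J$ its norm is therefore $\E^{\rho J}$.

The derivative of $\rho/2$ with respect to $c$ is at least $\tanh1$, so $1-\rho/2\ge(1-c)\tanh1$. The angles that occur are $\gamma\ge2\pi/L$ and $\gamma=\pi/2$. For $L\ge3$, both give $1-c\ge2/L^2$. Hence
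\begin{equation}
\|\Pi\,\Pi'\|\le\E^{-(4\tanh1-5/2)J/L^2}\le\E^{-J/(2L^2)}.
\end{equation}

\section{Quadrature and commutators}\label{app_estimates}

The function $\exp(\I lJ_{u(\vartheta)}/J)$ is entire in $\vartheta$. For $|l|\le\kappa$ and $|\mathrm{Im}\,\vartheta|\le1$, the Hermitian part of its exponent has norm at most $\kappa\sinh1$. By Cauchy's estimate, its derivative is $O(\E^{1.2\kappa})$ on the Bernstein ellipse of parameter 2 around $[0,\pi/2]$, where $|\mathrm{Im}\,\vartheta|<0.6$. For a function analytic and bounded by $G$ in this ellipse, the Gauss rule with $Q$ nodes has an error $O(4^{-Q}G)$ \cite{Trefethen}. Applying this to matrix elements between unit vectors, with $Q=2\kappa$, gives $O(\E^{-\kappa})$ in norm.

We turn to Eq.~\eqref{eq_comm}. Call a letter any operator $J_e/J$, or any rotation $\E^{\I\theta J_u}$ with $|\theta|\le\kappa/J$. A word is a product of letters, and has norm at most 1. The weight of a sum or integral of words is the total modulus of its coefficients. By Eq.~\eqref{eq_B1}, each $B_\nu/J$ is a combination of words of length 3, with weight 2.

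The commutator of two letters follows from the spin algebra and from
\begin{equation}
[O,\E^{\I\theta J_u}]=\I\theta\int_0^1\E^{\I y\theta J_u}[O,J_u]\,\E^{\I(1-y)\theta J_u}\,\mathrm dy.
\end{equation}
For two spin components, it has length 1 and weight at most $1/J$. For a component and a rotation, it has length 3 and weight at most $\kappa/J$. For two rotations, using the formula twice, it has length 5 and weight at most $J(\kappa/J)^2$. In all cases the weight is at most $\kappa^2/J$.

By the Leibniz rule, the commutator of two words of lengths $d$ and $d'$ has weight at most $dd'\kappa^2/J$, and its words have length at most $d+d'+3$. After $i$ commutators with operators $B_\nu/J$, the length is thus at most $3+6i$. Equation~\eqref{eq_comm} follows with $C_p=2^{p+1}\prod_{i=0}^{p-1}3(3+6i)$.

\section{Inversion at finite $J$}\label{app_inversion}

Decompose operators into spherical tensors of rank $K\le2J$ and component $q$. Each $\mathcal P_a$ preserves the rank. The average over $4J+1$ azimuths removes all couplings between different $q$, because $|q-q'|\le4J$. So $\Phi$ is diagonal. Its eigenvalue $\lambda_{Kq}$ is the probability that the state $\ket q$ of a spin $\mathbf K$ has $K_x=\pm1$.

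Let $\ket o$ be the state with $K_x=0$. The vectors $K_y\ket o$ and $K_z\ket o$ are orthogonal, have squared norm $K(K+1)/2$, and span the space $K_x=\pm1$. Hence
\begin{equation}
\lambda_{Kq}=\frac{2\big(|\bra qK_y\ket o|^2+q^2|\langle q|o\rangle|^2\big)}{K(K+1)}.
\end{equation}
For even $K+q$, the Wigner function $d^K_{q0}(\pi/2)$ gives $|\langle q|o\rangle|^2=a_{(K+q)/2}\,a_{(K-q)/2}$, with $a_n=4^{-n}\binom{2n}n$. Induction shows that $a_n\ge(4n+1)^{-1/2}$, so $|\langle q|o\rangle|^2\ge1/(2K+1)$. For odd $K+q$ and $q\ge0$, the relation $K_x\ket o=0$ gives
\begin{equation}
|\bra qK_y\ket o|^2=(K-q)(K+q+1)\,|\langle q+1|o\rangle|^2,
\end{equation}
which is at least $2K/(2K+1)$. Negative $q$ follow by symmetry. For all $q\neq0$ we obtain
\begin{equation}
\lambda_{Kq}\ge\frac2{K(K+1)(2K+1)}\ge\frac1{(2J+1)^3}.
\end{equation}
A matrix with zero diagonal has only components $q\ne0$, so $\Phi^{-1}H$ exists.

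Finally, $|\bra{\mu+1}K_+\ket\mu|^2\ge2J$. Parseval's identity and the Cauchy--Schwarz inequality applied to Eq.~\eqref{eq_dft} give $2J\sum_l|z_{al}|\le\sqrt J\,\|Y_a\|_2$, and $\Lambda$ is the average of the left-hand side over $a$. Since the $\mathcal P_a$ are orthogonal projectors, the average of $\|Y_a\|_2^2$ equals $\mathrm{Tr}(H\,\Phi^{-1}H)\le(2J+1)^3\|H\|_2^2$. This proves Eq.~\eqref{eq_Lambda2}.

\begin{thebibliography}{99}
\bibitem{Boada12} O. Boada, A. Celi, J. I. Latorre, and M. Lewenstein, Phys. Rev. Lett. \textbf{108}, 133001 (2012).
\bibitem{Celi14} A. Celi \emph{et al.}, Phys. Rev. Lett. \textbf{112}, 043001 (2014).
\bibitem{Boada15} O. Boada, A. Celi, J. Rodr\'iguez-Laguna, J. I. Latorre, and M. Lewenstein, New J. Phys. \textbf{17}, 045007 (2015).
\bibitem{Han19} J. H. Han, J. H. Kang, and Y. Shin, Phys. Rev. Lett. \textbf{122}, 065303 (2019).
\bibitem{Li22} C.-H. Li \emph{et al.}, PRX Quantum \textbf{3}, 010316 (2022).
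\bibitem{Chien26} T.-H. Chien \emph{et al.}, arXiv:2602.14549.
\bibitem{Fabre22} A. Fabre, J.-B. Bouhiron, T. Satoor, R. Lopes, and S. Nascimbene, Phys. Rev. A \textbf{105}, 013301 (2022), arXiv:2110.05269.
\bibitem{FabrePump} A. Fabre, J.-B. Bouhiron, T. Satoor, R. Lopes, and S. Nascimbene, Phys. Rev. Lett. \textbf{128}, 173202 (2022).
\bibitem{Bouhiron24} J.-B. Bouhiron \emph{et al.}, Science \textbf{384}, 223 (2024), arXiv:2210.06322.
\bibitem{Giorda03} P. Giorda, P. Zanardi, and S. Lloyd, Phys. Rev. A \textbf{68}, 062320 (2003).
\bibitem{Merkel08} S. T. Merkel, P. S. Jessen, and I. H. Deutsch, Phys. Rev. A \textbf{78}, 023404 (2008).
\bibitem{Chan26} H.-K. Chan \emph{et al.}, arXiv:2611.36772.
\bibitem{Zhang24} X. Zhang, Z. Hu, and Y.-C. Liu, Phys. Rev. Lett. \textbf{132}, 113402 (2024).
\bibitem{Guo13} L. Guo, M. Marthaler, and G. Sch\"on, Phys. Rev. Lett. \textbf{111}, 205303 (2013).
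\bibitem{GuoPeano24} L. Guo and V. Peano, Phys. Rev. Lett. \textbf{132}, 023602 (2024), arXiv:2302.04257.
\bibitem{XuGuo25} Y. Xu and L. Guo, Rep. Prog. Phys. \textbf{88}, 037602 (2025).
\bibitem{Warren80} W. S. Warren, D. P. Weitekamp, and A. Pines, J. Chem. Phys. \textbf{73}, 2084 (1980).
\bibitem{Kitagawa93} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{Grimsmo20} A. L. Grimsmo, J. Combes, and B. Q. Baragiola, Phys. Rev. X \textbf{10}, 011058 (2020).
\bibitem{Suzuki91} M. Suzuki, J. Math. Phys. \textbf{32}, 400 (1991).
\bibitem{Childs21} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X \textbf{11}, 011020 (2021), arXiv:1912.08854.
\bibitem{Chalopin18} T. Chalopin \emph{et al.}, Nat. Commun. \textbf{9}, 4955 (2018).
\bibitem{Newton68} R. G. Newton and B.-L. Young, Ann. Phys. (N.Y.) \textbf{49}, 393 (1968).
\bibitem{Faber84} V. Faber and T. Manteuffel, SIAM J. Numer. Anal. \textbf{21}, 352 (1984).
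\bibitem{Trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, Philadelphia, 2013), Theorem 19.3.
\end{thebibliography}

\end{document}
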